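\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stmt}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CFB}{\mathcal{CFB}}
\newcommand{\FB}{\mathcal{FB}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\ddb}{\frac{\partial^2}{\partial w\partial\overline{w}}}

\begin{document}

\title[Similarity of Cowen-Douglas operators]{Geometric similarity invariants of Cowen-Douglas operators: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
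C. Jiang, K. Ji and D. K. Keshari stated that the strongly irreducible operators in a subclass $\CFB_n(\Omega)$ of the Cowen-Douglas class are classified up to similarity by a condition on curvatures and second fundamental forms. We give a short proof, based only on the rank one theory of Cowen and Douglas, that the condition is necessary for all $n$ and sufficient for $n\leq 4$. For $n\geq5$ the same proof gives sufficiency under an additional hypothesis on the entries above the superdiagonal. This hypothesis cannot be omitted: we show by an explicit example that the original statement is false for every $n\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, operators are bounded, and $\Omega\subset\mathbb{C}$ is bounded, open and connected. Following M. J. Cowen and R. G. Douglas \cite{CD}, we write $T\in B_n(\Omega)$ when $T-w$ is onto and has an $n$-dimensional kernel for each $w\in\Omega$, and these kernels span a dense subspace. They showed that the kernels are the fibres of a Hermitian holomorphic vector bundle $E_T$, and that the fibres over any non-empty open subset of $\Omega$ already span a dense subspace.

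By a \emph{frame} of a line bundle we mean a local holomorphic section without zeros. The curvature of $T\in B_1(\Omega)$ is $\cK_T=-\ddb\ln\|t\|^2$, where $t$ is any frame of $E_T$. Apart from the facts just recalled, the following is the only result on these operators that we use without proof.

\begin{thm}[\cite{CD}]\label{CDthm}
Two operators in $B_1(\Omega)$ are unitarily equivalent exactly when they have the same curvature.
\end{thm}

In higher rank, K. Ji, C. Jiang, D. K. Keshari and G. Misra \cite{JJKM} found the unitary invariants of a class $\FB_n(\Omega)$ of upper triangular matrices $T=(T_{i,j})$ with diagonal entries in $B_1(\Omega)$. Jiang, Ji and Keshari \cite{JJK} then studied similarity in a related class $\CFB_n(\Omega)$. Both definitions are recalled in Section 2. With $t_i$ a frame of $E_{T_{i,i}}$, the generalized second fundamental forms used in \cite{JJK} are
$$\theta_{i,i+1}(T)=\frac{\|T_{i,i+1}t_{i+1}\|^2}{\|t_{i+1}\|^2}.$$
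A bundle map is called \emph{bounded} if it is the restriction of an operator between the Hilbert spaces spanned by the fibres. We say that $T,\tT$ satisfy \emph{condition $(G)$} if there are bounded bundle maps $\Phi_i$ from $E_{T_{i,i}}$ to Hermitian holomorphic line bundles such that the functions $\phi_i=1+\|\Phi_it_i\|^2/\|t_i\|^2$ satisfy
\begin{align}
\cK_{T_{i,i}}-\cK_{\tT_{i,i}}&=\ddb\ln\phi_i, &&1\leq i\leq n,\label{G1}\\
\frac{\phi_i}{\phi_{i+1}}\,\theta_{i,i+1}(T)&=\theta_{i,i+1}(\tT), &&1\leq i\leq n-1.\label{G2}
\end{align}
The main theorem of \cite{JJK} reads as follows. We quote and number the results of that paper as in its arXiv version, where strong irreducibility is a standing assumption made after Lemma 4.2.

\begin{stmt}[{\cite[Theorem 4.12]{JJK}}]\label{claim}
Two strongly irreducible operators in $\CFB_n(\Omega)$ are similar if and only if they satisfy $(G)$.
\end{stmt}

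\emph{Statement \ref{claim} cannot be proved at full strength, because its ``if'' part is false for every $n\geq5$} (Theorem \ref{counter}). What we prove (Theorem \ref{main}) is the following.
\begin{itemize}
\item The ``only if'' part holds for all $n$. In fact $(G)$ says exactly that the bidiagonal parts of the two operators are similar.
\item The ``if'' part holds for all $n$ when both operators have a property that we call $(M)$. This property is automatic for $n\leq4$, and also in the setting of the applications in \cite[Section 5]{JJK}.
\end{itemize}

The gap lies in the removal of the entries above the superdiagonal. In \cite[Lemma 4.4]{JJK} this is done by solving a sequence of operator equations, which need not have bounded solutions. Inductive versions of the argument were given by Y. Xie and K. Ji \cite[Lemma 3.9]{XJ} and by Y. Xie, S. Ji, J. Xu and K. Ji \cite[Section 3]{XJXJ}. They rewrite $T_{1,2}\psi$, where $\psi$ commutes with $T_{2,2}$, as $\psi'T_{1,2}$, where $\psi'$ commutes with $T_{1,1}$. This is not always possible, and our example contradicts those reductions too.

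Our proof is simpler than the earlier one in three places. The triangularity of similarities, which \cite{JJK} imports from \cite{JJKM}, is proved in a paragraph from the first columns of the similarity and its inverse. The unitary classification of $\FB_n(\Omega)$, also imported from \cite{JJKM}, is replaced by the fact that holomorphic functions of equal modulus are proportional. The block elimination becomes a single recursion for scalar functions. The ideas that we keep from these papers are credited where they occur.

The paper is arranged as follows. Section 2 contains the definitions. Section 3 introduces Property $(M)$ and reduces an operator that has it to bidiagonal form. The similarity theorem is proved in Section 4, and the counterexample is built in Section 5.

\section{The operator class $\CFB_n(\Omega)$}

In this section we recall the two classes and attach scalar functions to the entries of their members. We write $\{A\}'$ for the commutant of $A$, and call $A$ \emph{strongly irreducible} if $0$ and $I$ are the only idempotents in $\{A\}'$. An \emph{intertwiner from $A_2$ to $A_1$} is an operator $C$ with $A_1C=CA_2$.

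\begin{defn}[\cite{JJKM}]
An upper triangular matrix $T=(T_{i,j})$ on $\cH_1\oplus\cdots\oplus\cH_n$ belongs to $\FB_n(\Omega)$ if each $T_{i,i}$ is in $B_1(\Omega)$ and each $T_{i,i+1}$ is a non-zero intertwiner from $T_{i+1,i+1}$ to $T_{i,i}$.
\end{defn}

\begin{defn}[\cite{JJK}]
The pair $A_1,A_2$ has Property $(H)$ if no non-zero intertwiner from $A_2$ to $A_1$ is of the form $A_1Z-ZA_2$.
\end{defn}

\begin{defn}[\cite{JJK}]\label{cfb}
An upper triangular matrix $T=(T_{i,j})$ on $\cH_1\oplus\cdots\oplus\cH_n$, with each $T_{i,i}$ in $B_1(\Omega)$, belongs to $\CFB_n(\Omega)$ if
\begin{enumerate}
\item $T$ commutes with its diagonal part, and for $j\geq i+2$ there is $\psi_{i,j}\in\{T_{i,i}\}'$ with $T_{i,j}=\psi_{i,j}T_{i,i+1}T_{i+1,i+2}\cdots T_{j-1,j}$;
\item each pair $T_{i,i},T_{i+1,i+1}$ has Property $(H)$.
\end{enumerate}
Its bidiagonal part $T^\flat$ is obtained by replacing $T_{i,j}$ with $0$ for $j\geq i+2$.
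\end{defn}

Such a matrix is automatically in $B_n(\Omega)$. Indeed, back substitution shows that $T-w$ is onto with $n$-dimensional kernel, and that every non-zero vector of $\ker(T_{i,i}-w)$ is the last non-zero coordinate of a vector of $\ker(T-w)$. By induction on $i$, the closed span of the kernels contains every $\cH_i$. Topological direct sums are also allowed in \cite{JJK}. Making the summands orthogonal affects neither similarity nor $(G)$, so nothing is lost here.

If $T\in\CFB_n(\Omega)$ and $T_{k,k+1}=0$, then $T_{i,j}=0$ for $i\leq k<j$ and $T$ splits as a direct sum. So the strongly irreducible members of $\CFB_n(\Omega)$ lie in $\FB_n(\Omega)$. The converse is shown in Remark \ref{SI}.

Let $A_1,A_2\in B_1(\Omega)$ have frames $u_1,u_2$ over a disc in $\Omega$. An intertwiner $C$ from $A_2$ to $A_1$ satisfies $Cu_2=cu_1$ for a holomorphic function $c$, its \emph{symbol}. The symbol determines $C$, because the values of $u_2$ span a dense subspace. Symbols multiply when intertwiners are composed. Hence
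\begin{equation}\label{domain}
\text{a product of non-zero intertwiners within $B_1(\Omega)$ is non-zero.}
\end{equation}

For $T\in\CFB_n(\Omega)\cap\FB_n(\Omega)$, choose a frame $t_n$ and put $t_i=T_{i,i+1}t_{i+1}$. By \eqref{domain}, all the $t_i$ are frames over a suitable disc. Using these frames, let $\cM_{i,j}$ be the vector space of symbols of intertwiners from $T_{j,j}$ to $T_{i,i}$, and let $f_{i,j}$ be the symbol of $T_{i,j}$ for $i<j$. These do not depend on the choice of $t_n$. For $i\leq j\leq k$ we have
\begin{equation}\label{rules}
1\in\cM_{i,j},\qquad \cM_{i,j}\cM_{j,k}\subseteq\cM_{i,k}.
\end{equation}
Also $f_{i,i+1}=1$, and $f_{i,j}\in\cM_{i,i}$ by Definition \ref{cfb}(1).

\section{Property $(M)$ and the bidiagonal form}

In this section $T\in\CFB_n(\Omega)\cap\FB_n(\Omega)$.

\begin{defn}
$T$ has Property $(M)$ if $f_{k,l}\in\cM_{i,i+1}$ whenever $i\leq k<l$.
\end{defn}

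\begin{lem}\label{auto}
$T$ has Property $(M)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\leq4$;
\item[(ii)] $\cM_{2,2}\supseteq\cM_{3,3}\supseteq\cdots\supseteq\cM_{n-2,n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rules}, $\cM_{i,i+1}$ contains $1$, $\cM_{i,i}$ and $\cM_{i+1,i+1}$. So the requirement holds if $l=k+1$ or $i\in\{k-1,k\}$. In the remaining cases $3\leq i+2\leq k\leq n-2$. This is impossible under (i), and under (ii) it gives $f_{k,l}\in\cM_{k,k}\subseteq\cM_{i+1,i+1}\subseteq\cM_{i,i+1}$.
\end{proof}

Case (ii) includes the situation of \cite[Section 5]{JJK}, where every $\cM_{i,i}$ is $H^\infty(\mathbb{D})$. The next proof is a scalar form of the elimination in \cite[Lemma 4.4]{JJK} and \cite[Lemma 3.9]{XJ}, together with a check that its solution is bounded.

\begin{prop}\label{normal}
If $T$ has Property $(M)$, then $T$ is similar to $T^\flat$.
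\end{prop}

\begin{proof}
Put $s_{n,n}=1$ and $s_{i,n}=0$ for $i<n$. Working upwards through the rows, and from left to right in each row, define
\begin{equation}\label{rec}
s_{i,j}=s_{i+1,j+1}-\sum_{k=i}^{j-1}s_{i,k}f_{k,j+1},\qquad i\leq j<n.
\end{equation}
In particular $s_{i,i}=1$.

The spaces $\cL_k=\bigcap_{i\leq k}\cM_{i,i+1}$ decrease with $k$ and contain $1$, and $(M)$ says that $f_{k,l}\in\cL_k$. Let $\cP_{i,j}$ be the linear span of $\cL_i\cL_{i+1}\cdots\cL_{j-1}$, with $\cP_{i,i}=\mathbb{C}$. Then $\cP_{i+1,j+1}\subseteq\cP_{i,j}$, and $\cP_{i,k}\cL_k\subseteq\cP_{i,j}$ for $i\leq k<j$. Induction along \eqref{rec} gives $s_{i,j}\in\cP_{i,j}$, and $\cP_{i,j}\subseteq\cM_{i,j}$ by \eqref{rules}.

Thus the $s_{i,j}$ are the symbols of the entries of an upper triangular operator $S$. It commutes with the diagonal part $D$ of $T$, and it is invertible because $S_{i,i}=I$. Since $f_{j,j+1}=1$, equation \eqref{rec} reads $\sum_{k=i}^{j}s_{i,k}f_{k,j+1}=s_{i+1,j+1}$. This is the $(i,j+1)$ entry of $S(T-D)=(T^\flat-D)S$, and both sides of that identity are strictly upper triangular. Hence $ST=T^\flat S$.
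\end{proof}

\begin{rem}
The argument uses only \eqref{rules} and scalar matrices, so it can be reflected in the antidiagonal. It then shows that $T$ is also similar to $T^\flat$ if $f_{k,l}\in\cM_{i,i+1}$ whenever $k<l\leq i+1$. This mirror condition holds when the $\cM_{i,i}$ increase with $i$, and it may replace $(M)$ in Theorem \ref{main}.
\end{rem}

\section{Similarity of operators in $\CFB_n(\Omega)$}

In this section we prove the similarity theorem. The first lemma is a case of the Kleinecke--Shirokov theorem \cite{Kl,Sh}, with its classical proof.

\begin{lem}\label{KS}
If $A\in B_1(\Omega)$ and $C=ZA-AZ$ commutes with $A$, then $C=0$.
\end{lem}

\begin{proof}
The derivation $\delta(W)=WA-AW$ satisfies $\delta^2(Z)=0$, so the Leibniz rule gives $\delta^m(Z^m)=m!\,C^m$. Hence $\|C^m\|\leq(2\|A\|\|Z\|)^m/m!$, and $C$ has spectral radius $0$. The values of the symbol of $C$ are eigenvalues of $C$, so the symbol is $0$.
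\end{proof}

The following result, and the idea of deducing it from Lemma \ref{KS}, are due to \cite{JJKM}.

\begin{prop}\label{tri}
Let $T,\tT\in\FB_n(\Omega)$, and let $X$ be invertible with $XT=\tT X$. Then $X$ and $Y=X^{-1}$ are upper triangular.
\end{prop}

\begin{proof}
Let $X_{k,1}$ and $Y_{l,1}$ be the lowest non-zero entries in the first columns of $X$ and $Y$. The $(k,1)$ entry of $XT=\tT X$ shows that $X_{k,1}$ is an intertwiner from $T_{1,1}$ to $\tT_{k,k}$. Likewise $Y_{l,1}$ is one from $\tT_{1,1}$ to $T_{l,l}$. Suppose that $k>1$. The $(k-1,1)$ entry gives
$$X_{k-1,1}T_{1,1}-\tT_{k-1,k-1}X_{k-1,1}=\tT_{k-1,k}X_{k,1}.$$
Multiply this on the left by
$$R=(T_{1,2}\cdots T_{l-1,l})\,Y_{l,1}\,(\tT_{1,2}\cdots\tT_{k-2,k-1}),$$
which is an intertwiner from $\tT_{k-1,k-1}$ to $T_{1,1}$ (empty products are $I$). With $Z=RX_{k-1,1}$ we obtain
$$ZT_{1,1}-T_{1,1}Z=R\,\tT_{k-1,k}X_{k,1}.$$
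The right side commutes with $T_{1,1}$ and is non-zero by \eqref{domain}, contrary to Lemma \ref{KS}. So $k=1$, and by symmetry $l=1$. Deleting the first row and column of $X$, $Y$, $T$ and $\tT$ now preserves the hypotheses, and induction on $n$ finishes the proof.
\end{proof}

In the next two lemmas $T,\tT\in\CFB_n(\Omega)\cap\FB_n(\Omega)$. The first is the computation of \cite[Lemma 4.6]{JJK}. The square roots in the second come from \cite[Proposition 4.8]{JJK}.

\begin{lem}\label{diag}
If $X$ is invertible and $XT=\tT X$, then the diagonal part $\Delta$ of $X$ is invertible and $\Delta T^\flat=\tT^\flat\Delta$.
\end{lem}

\begin{proof}
By Proposition \ref{tri}, $X_{i,i}$ is an invertible intertwiner from $T_{i,i}$ to $\tT_{i,i}$. With $Z=X_{i,i}^{-1}X_{i,i+1}$, the $(i,i+1)$ entry of $XT=\tT X$ becomes
$$T_{i,i+1}-X_{i,i}^{-1}\tT_{i,i+1}X_{i+1,i+1}=T_{i,i}Z-ZT_{i+1,i+1}.$$
The left side is an intertwiner from $T_{i+1,i+1}$ to $T_{i,i}$, so it vanishes by $(H)$.
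\end{proof}

\begin{lem}\label{geo}
Condition $(G)$ holds if and only if $\Delta T^\flat=\tT^\flat\Delta$ for some invertible $\Delta=X_1\oplus\cdots\oplus X_n$.
\end{lem}

\begin{proof}
Suppose first that each $X_i$ is an invertible intertwiner from $T_{i,i}$ to $\tT_{i,i}$, and that
\begin{equation}\label{phi}
\phi_i=\|X_it_i\|^2/\|t_i\|^2 .
\end{equation}
Since $X_it_i$ is a frame of $E_{\tT_{i,i}}$, \eqref{G1} holds. Multiplying \eqref{G2} by $\|X_{i+1}t_{i+1}\|^2$ shows that it is equivalent to
\begin{equation}\label{mod}
\|X_iT_{i,i+1}t_{i+1}\|^2=\|\tT_{i,i+1}X_{i+1}t_{i+1}\|^2 .
\end{equation}

Given $\Delta$, scale it so that $X_i^*X_i\geq2I$ for all $i$. Then $\Phi_i=(X_i^*X_i-I)^{1/2}$ is invertible, so it maps $E_{T_{i,i}}$ onto a line bundle. The corresponding $\phi_i$ satisfy \eqref{phi}, and \eqref{mod} is clear. Hence $(G)$ holds.

Conversely, assume $(G)$ and put $Y_i=(I+\Phi_i^*\Phi_i)^{1/2}$, so that $\|Y_it_i\|^2=\phi_i\|t_i\|^2$. By \eqref{G1}, $Y_iT_{i,i}Y_i^{-1}$ and $\tT_{i,i}$ have the same curvature. Theorem \ref{CDthm} provides a unitary $U_i$ such that $X_i=U_iY_i$ is an intertwiner from $T_{i,i}$ to $\tT_{i,i}$. Then \eqref{phi} holds, and hence so does \eqref{mod}. Thus the intertwiners $X_iT_{i,i+1}$ and $\tT_{i,i+1}X_{i+1}$ have symbols of equal modulus, and
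$$X_iT_{i,i+1}=c_i\,\tT_{i,i+1}X_{i+1}$$
for a constant $c_i$ with $|c_i|=1$. Replacing $X_i$ by $c_1\cdots c_{i-1}X_i$ gives $\Delta$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $T,\tT\in\CFB_n(\Omega)$ be strongly irreducible.
\begin{enumerate}
\item If $T$ and $\tT$ are similar, then they satisfy $(G)$.
\item They satisfy $(G)$ if and only if $T^\flat$ and $\tT^\flat$ are similar.
\item If $n\leq4$, or more generally if both have Property $(M)$, then they are similar if and only if they satisfy $(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{diag} and \ref{geo} give (1). Applied to $T^\flat$ and $\tT^\flat$, they also give (2), since $(G)$ involves only the bidiagonal parts. Part (3) follows from (2), Lemma \ref{auto} and Proposition \ref{normal}.
\end{proof}

\begin{rem}\label{SI}
We also recover \cite[Lemma 4.3]{JJK}: every $T\in\CFB_n(\Omega)\cap\FB_n(\Omega)$ is strongly irreducible. Let $P\in\{T\}'$ be idempotent and put $X=2P-I$. By Proposition \ref{tri} and Lemma \ref{diag}, $X$ is upper triangular and its diagonal entries have a common symbol $x$. Since $X^2=I$, either $x\equiv1$ or $x\equiv-1$. So one of the idempotents $I-P$ and $P$ is strictly upper triangular, and hence zero.
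\end{rem}

\section{A counterexample for $n\geq5$}

In this section we show that Property $(M)$ cannot be deleted from Theorem \ref{main}(3). Removing an entry $f_{3,5}$ will force us to write it as a difference of elements of $\cM_{1,2}$ and $\cM_{4,5}$. We choose weighted shifts for which these two spaces are too small. The matrix estimates are of a standard kind; compare \cite{Shields} and \cite[Proposition 3.5]{JJK}.

Fix $n\geq5$. For integers $p\geq0$ put
$$\beta_p=1+\operatorname{dist}\big(p,\{0,1,4,9,\ldots\}\big),$$
so that $\beta_q\leq(1+|p-q|)\beta_p$. Let $\varepsilon_1=\varepsilon_2=-1$, $\varepsilon_3=0$, and $\varepsilon_i=1$ for $i\geq4$. Let $\cH_i$ be the space of sequences $(x_p)_{p\geq0}$ with $\|x\|^2=\sum_p\beta_p^{2\varepsilon_i}|x_p|^2<\infty$, and let $e_0,e_1,\ldots$ be the coordinate vectors. Then $\cH_3=\ell^2$, and the inclusions $\cH_{i+1}\to\cH_i$ are contractive.

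On each $\cH_i$, the backward shift $(Bx)_p=x_{p+1}$ and the forward shift $Fe_p=e_{p+1}$ satisfy $\|B^m\|,\|F^m\|\leq1+m$. For $w$ in the unit disc $\mathbb{D}$, the operator $I-wF$ is therefore invertible. So $B-w=B(I-wF)$ is onto, and its kernel is spanned by $t(w)=\sum_pw^pe_p$. These vectors span a dense subspace, so $B\in B_1(\mathbb{D})$.

Let $T$ be the bidiagonal matrix with $T_{i,i}=B$ on $\cH_i$ and with the inclusions as the entries $T_{i,i+1}$. We take $t_i=t$ for all $i$.

\begin{lem}\label{shift}
\begin{enumerate}
\item[(i)] Every pair $T_{i,i},T_{j,j}$ has Property $(H)$.
\item[(ii)] If $\sum_mc_mw^m$ lies in $\cM_{1,2}$ or in $\cM_{4,5}$, then $c_m=O(1/m)$.
\end{enumerate}
\end{lem}

\begin{proof}
For an operator $Z:\cH_j\to\cH_i$, let $Z(p,q)$ be the $p$th coordinate of $Ze_q$. Then
\begin{equation}\label{entry}
|Z(p,q)|\leq\|Z\|\,\beta_p^{-\varepsilon_i}\beta_q^{\varepsilon_j}.
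\end{equation}
Let $C:\cH_j\to\cH_i$ be an intertwiner with symbol $c=\sum_mc_mw^m$. Comparing Taylor coefficients in $Ct=ct$ gives $C(p,p+m)=c_m$ for all $p,m\geq0$.

(i) Suppose that $C=BZ-ZB$. Fix $m\geq0$ and put $z_p=Z(p,p+m-1)$ for $p\geq1$. Then $z_{p+1}-z_p=c_m$, so $z_p=z_1+(p-1)c_m$. Whenever $p$ is a square, \eqref{entry} gives $|z_p|\leq\|Z\|\beta_p\beta_{p+m-1}\leq(m+2)\|Z\|$. Hence $c_m=0$ for every $m$, and $C=0$.

(ii) For $(i,j)=(1,2)$ take $p=m^2$, so that $\beta_p=1$ and $\beta_{p+m}=1+m$. For $(i,j)=(4,5)$ take $p=(m+1)^2-m$, so that $\beta_p=1+m$ and $\beta_{p+m}=1$. In both cases \eqref{entry} gives $|c_m|\leq\|C\|/(1+m)$.
\end{proof}

Now let
$$f(w)=\sum_{r\geq1}2^{-r}w^{4^r}.$$
Since $T_{3,3}$ is a contraction, the series $f(T_{3,3})$ converges in norm to an element of $\{T_{3,3}\}'$. Let $\tT$ have the same entries as $T$, except that
$$\tT_{3,5}=f(T_{3,3})\,T_{3,4}T_{4,5}.$$

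\begin{thm}\label{counter}
The operators $T$ and $\tT$ are strongly irreducible members of $\CFB_n(\mathbb{D})$ and satisfy $(G)$, but they are not similar.
\end{thm}

\begin{proof}
Both operators satisfy Definition \ref{cfb}(1) by construction, and Definition \ref{cfb}(2) by Lemma \ref{shift}(i). They are strongly irreducible by Remark \ref{SI}. Since $\tT^\flat=T^\flat=T$, condition $(G)$ holds with $\Phi_i=I$ and $\phi_i=2$.

Suppose that $XT=\tT X$ with $X$ invertible. By Proposition \ref{tri} and Lemma \ref{diag}, $X$ is upper triangular, and its diagonal part $\Delta$ is invertible and commutes with $T$. Replacing $X$ by $X\Delta^{-1}$, we may assume that $X_{i,i}=I$. The $(i,i+1)$ entry of $XT=\tT X$ then says that $X_{i,i+1}$ is an intertwiner. Let $x_i\in\cM_{i,i+1}$ be its symbol. The $(i,i+2)$ entry says that
$$X_{i,i+1}T_{i+1,i+2}-T_{i,i+1}X_{i+1,i+2}-\tT_{i,i+2}=BX_{i,i+2}-X_{i,i+2}B.$$
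The left side is an intertwiner, so it vanishes by Lemma \ref{shift}(i). Taking symbols for $i=1,2,3$, we get
$$x_1=x_2=x_3=x_4+f.$$
By Lemma \ref{shift}(ii), the $m$th Taylor coefficient of $f=x_1-x_4$ is $O(1/m)$. But for $m=4^r$ this coefficient equals $m^{-1/2}$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. \textbf{141} (1978), 187--261.

\bibitem{JJKM} K. Ji, C. Jiang, D. K. Keshari and G. Misra, \emph{Rigidity of the flag structure for a class of Cowen-Douglas operators}, J. Funct. Anal. \textbf{272} (2017), 2899--2932; arXiv:1405.3874.

\bibitem{JJK} C. Jiang, K. Ji and D. K. Keshari, \emph{Geometric similarity invariants of Cowen-Douglas operators}, J. Noncommut. Geom. \textbf{17} (2023), 573--608; arXiv:1901.03993.

\bibitem{Kl} D. C. Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.

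\bibitem{Shields} A. L. Shields, \emph{Weighted shift operators and analytic function theory}, Topics in Operator Theory, Math. Surveys \textbf{13}, Amer. Math. Soc., 1974, 49--128.

\bibitem{Sh} F. V. Shirokov, \emph{Proof of a conjecture of Kaplansky}, Uspekhi Mat. Nauk \textbf{11} (1956), no.~4, 167--168.

\bibitem{XJ} Y. Xie and K. Ji, \emph{The Cowen-Douglas operators with strongly flag structure}, arXiv:2311.15491.

\bibitem{XJXJ} Y. Xie, S. Ji, J. Xu and K. Ji, \emph{On the quasi-similarity of operators with flag structure}, arXiv:2505.10086.

\end{thebibliography}

\end{document}
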